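\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz,tikz-cd,hyperref}

\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hQ}{\widehat{Q}}

\title{Hochschild cohomology of graded gentle algebras by cyclic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

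\begin{document}

\begin{abstract}
We give a short proof of Opper's description of the bigraded Hochschild
cohomology of graded gentle algebras. The Bardzell cochain complex splits over
the free homotopy classes of loops in the quiver. Cyclic reduction of words
shows that each summand is the cochain complex of the quiver, a twisted cochain
complex of a circle, or a complex of dimension at most four. The argument works
over any field and needs neither smoothness nor properness. As an application,
we recover the cup product and the Gerstenhaber bracket by comparing gradings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The Hochschild cohomology of a dg category governs its deformations
and its infinitesimal autoequivalences. Graded gentle algebras are one of the
few large classes for which it is known completely. The answer also matters in
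symplectic topology, because the homologically smooth ones are endomorphism
algebras of formal generators of partially wrapped Fukaya categories of surfaces
\cite{HKK,LP}.

For ungraded gentle algebras, the dimensions of the cohomology groups were found
by Ladkani \cite{Lad} and by Redondo and Rom\'an \cite{RR}. Bases and products
were obtained by Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez \cite{CSSS}.
In the graded case, Barmeier, Schroll and Wang computed the second cohomology
\cite{BSW}. The full result is due to Opper \cite{Opp} and, independently and for
the larger class of skew-gentle algebras, to Bian, Schroll, Solotar, Wang and Wen
\cite{BSSWW}. The purpose of this note is to give a simpler proof of it.

A graded gentle algebra $A$ determines a surface $\Sigma_A$ with a line field
and a marked part of its boundary. The unmarked intervals of the boundary are
called \emph{stops}, and a boundary component without stops is either
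\emph{fully marked} or \emph{unmarked}. Every boundary component $B$ has a
\emph{winding number} $\omega(B)$. We write $B^m$ for the loop which runs $m$
times around $B$, so that $\omega(B^m)=m\,\omega(B)$.

\begin{Introthm}[{cf.~\cite[Theorem A]{Opp}}]\label{thm:A}
Let $A$ be any graded gentle algebra over a field $\Bbbk$. Then
$\HH^\bullet(A,A)$ has a Schauder basis which consists of
\begin{itemize}
\item a basis of $\Ho^0(\Sigma_A,\Bbbk)$ in degree $0$ and a basis of
$\Ho^1(\Sigma_A,\Bbbk)$ in degree $1$;
\item two classes $\cN^0(\gamma)$ and $\cN^1(\gamma)$, of degrees
$\omega(\gamma)$ and $\omega(\gamma)+1$, for each loop $\gamma=B^m$ such that
$B$ is fully marked or unmarked, $m\geq1$, and $\omega(\gamma)$ is even or
$\chr\Bbbk=2$;
\item one class $[B]$, of degree $\omega(B)+1$, for each boundary component $B$
with exactly one stop.
\end{itemize}
\end{Introthm}

\noindent We prove the bigraded form of this result, with explicit cocycles, in
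Theorem~\ref{thm:basis}. The loop and the Kronecker quiver, which are set aside
in \cite{Opp}, need no special treatment. Remark~\ref{rem:compare} lists some
small corrections to the statement printed there.

Like our predecessors, we use the Bardzell complex, whose basis consists of pairs
$(p,q)$ of parallel paths. The proofs in \cite{CSSS,Opp} classify its
irreducible, or atomic, cocycles and then determine the relations between their
classes. We need neither step. The differential preserves the free homotopy
class of the loop $qp^{-1}$, so the complex splits over these classes. Since a
class has only one cyclically reduced word, we can list the basis of each
summand. What we find is the quiver itself, a circle, or part of a square, and
these account for the three items of Theorem~\ref{thm:A}. The whole computation
takes place in Lemmas~\ref{lem:split}--\ref{lem:square}.

Our second result recovers the products, which were also determined in
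\cite{Opp,BSSWW}. Its proof needs no comparison map from the bar resolution to
the Bardzell resolution, and it plays no role in the proof of
Theorem~\ref{thm:A}.

\begin{Introthm}[{cf.~\cite[Theorem B and Section 3]{Opp}}]\label{thm:B}
Suppose that $\Sigma_A$ is connected and is not an annulus with at most one stop
on each boundary component. After rescaling the classes $\cN^s(\gamma)$, the
following holds for $f\in\Ho^1(\Sigma_A,\Bbbk)$ and for all $\cN^s(B^m)$ and
$\cN^s(B^{m'})$ in the basis.
\begin{enumerate}
\item $[f,\cN^s(B^m)]=mf(B)\,\cN^s(B^m)$, and $[f,[C]]=f(C)\,[C]$ if $C$ has
exactly one stop.
\item $\cN^0(B^m)\cup\cN^s(B^{m'})=\cN^s(B^{m+m'})$ and
$f\cup\cN^0(B^m)=-f(B)\,\cN^1(B^m)$.
\item $[\cN^0(B^m),\cN^1(B^{m'})]=m\,\cN^0(B^{m+m'})$ and
$[\cN^1(B^m),\cN^1(B^{m'})]=(m-m')\,\cN^1(B^{m+m'})$.
\item Up to the order of the factors, all other cup products and brackets of
basis elements different from the unit are zero.
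\end{enumerate}
\end{Introthm}

\noindent Several of our tools are borrowed. The resolution is Bardzell's
\cite{Bar}, and its description by parallel paths goes back to Cibils \cite{Cib}.
Decompositions of Hochschild cohomology along conjugacy classes are known for
Galois coverings \cite{HS,CM}, and the Hochschild \emph{homology} of gentle
algebras is split by oriented cycles in \cite[Chapter 4]{CSSS}. Redondo and
Rom\'an \cite{RR} already sort pairs of paths by whether they share their outer
arrows. The blossoming quiver is taken from Palu, Pilaud and Plamondon
\cite{PPP}. Our contribution is to combine the splitting with cyclic reduction,
which makes every summand explicit. We do not revisit the application to
intrinsic formality in \cite{Opp}.

\subsection*{Notation}
A quiver $Q$ is finite, with vertex set $Q_0$ and arrow set $Q_1$. Paths are
composed from right to left, and the words \emph{leftmost} and \emph{rightmost}
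refer to a path as it is written. A path $p$ has length $l(p)$ and degree $|p|$.
The trivial path at $x$ is $e_x$, or simply $e$ when the vertex is clear.

\section{Gentle algebras and their surfaces}

\subsection{Paths and anti-paths}

\begin{definition}
Let $Q$ be a quiver with $\bZ$-graded arrows whose paths of length two are
divided into \textbf{relations} and \textbf{non-relations}. Suppose that at most
two arrows enter and at most two arrows leave each vertex. Suppose also that each
arrow can be prolonged, on either side, in at most one way to a relation and in
at most one way to a non-relation. The quotient $A$ of $\Bbbk Q$ by the ideal
generated by the relations is called a \textbf{graded gentle algebra}.
\end{definition}

\noindent We fix such an algebra. A path in $Q$ is a \textbf{path of $A$} if all
its subpaths of length two are non-relations, and an \textbf{anti-path} if they
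are all relations. The paths of $A$ form a basis of $A$. Clearly,
\begin{equation}\label{eq:short}
\text{a path of $A$ which is also an anti-path has length at most one.}
\end{equation}
Exchanging relations and non-relations preserves gentleness and exchanges the two
notions. We refer to this symmetry as \emph{duality}.

A non-trivial path of $A$ is \textbf{maximal} if it is not contained in a longer
one. It is \textbf{complete} if it is closed and its square is again a path of
$A$. In a complete path each arrow determines its neighbours. Hence such a path
is a power of a complete path with pairwise distinct arrows, which we call
\textbf{primitive}. The same terms apply dually to anti-paths.

\subsection{The blossoming quiver}
At a vertex $x$, form the table which records, for each arrow $b$ leaving $x$ and
each arrow $a$ entering $x$, whether $ba$ is a relation. By gentleness, it has at
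most two rows and two columns, and no row or column contains two equal entries.
We can therefore add \textbf{free arrows}, each joining $x$ to a new leaf, and
extend the table so that
\begin{equation}\label{eq:table}
\text{the table at each $x\in Q_0$ is }
\begin{pmatrix}\text{relation}&\text{non-relation}\\
\text{non-relation}&\text{relation}\end{pmatrix}
\text{ up to order.}
\end{equation}
The result is the \textbf{blossoming quiver} $\hQ$. Paths of $A$ and anti-paths
in $\hQ$ are defined by the same conditions as in $Q$.

\subsection{The surface and its boundary components}
We recall the surface $\Sigma_A$ of \cite{HKK,LP,OPS,PPP} in a form adapted to
$\hQ$. For each $x\in Q_0$ take the following tile, where $ba$ and $b'a'$ are the
non-relations at $x$, and hence $b'a$ and $ba'$ are the relations.
\[
\begin{tikzpicture}[scale=0.5]
\filldraw[fill=black!8] (-3,2)--(3,2)--(3,1)--(0.5,1)--(0.5,-1)--(3,-1)--(3,-2)
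  --(-3,-2)--(-3,-1)--(-0.5,-1)--(-0.5,1)--(-3,1)--cycle;
\draw[line width=2pt] (-3,2)--(3,2) (-3,-2)--(3,-2);
\draw[dashed] (0,-2)--(0,2);
\draw[->] (-2.7,1.5)--(-0.7,1.5); \draw[->] (0.7,1.5)--(2.7,1.5);
\draw[->] (2.7,-1.5)--(0.7,-1.5); \draw[->] (-0.7,-1.5)--(-2.7,-1.5);
\node at (-3.6,1.5) {$a$};  \node at (3.6,1.5) {$b$};
\node at (3.6,-1.5) {$a'$}; \node at (-3.6,-1.5) {$b'$};
\end{tikzpicture}
\]
The tile has the shape of a letter I, with a vertical stem and four horizontal
arms. For each arrow of $Q$, join its two arms by a strip, respecting
orientations. The arms of the free arrows keep their tips. The resulting surface
$\Sigma_A$ retracts onto $Q$. The marked part of its boundary consists of the
left-hand sides of all arms and strips, as seen in the direction of the arrows.
The dashed stems form the arc system whose algebra is $A$.

We orient the boundary so that the surface lies on its right. The winding number
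of a loop counts the anticlockwise half-turns of its tangent relative to the line
field. The line field is vertical on the tiles, and it is twisted on the strip of
$a$ so that crossing this strip in the direction of $a$ contributes $|a|$. With
these conventions, a round hole in a constant line field has winding number $2$.

\begin{prp}[{cf.~\cite{LP}}]\label{prp:boundary}
There are the following bijections.
\begin{enumerate}
\item Fully marked components $B$ correspond to primitive complete paths $v$ up
to rotation. Here $B\simeq v$ and $\omega(B)=|v|$.
\item Unmarked components $B$ correspond to primitive complete anti-paths $v$ up
to rotation. Here $B\simeq v^{-1}$ and $\omega(B)=l(v)-|v|$.
\item Components $B$ with exactly one stop correspond to the pairs formed by an
anti-path $cpc'$ and a path $cqc'$ of $A$ in $\hQ$ with the same free arrows $c$
and $c'$. Here $B\simeq qp^{-1}$ and $\omega(B)=l(p)-|p|+|q|-1$.
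\end{enumerate}
\end{prp}

\begin{proof}
The marked boundary follows the arrows and passes through non-relations. The
unmarked boundary runs against the arrows and passes through relations. The two
meet exactly at the tips of the free arrows, which gives the three bijections.
Apart from the strips, the boundary turns by $+1$ whenever it runs along a stem
and by $-1$ around each tip. It passes no stem in (1) and $l(v)$ stems in (2). In
(3) it passes $l(p)+1$ stems and two tips.
\end{proof}

\section{Computation of the Hochschild cohomology}

\subsection{The bigraded Bardzell complex}\label{sec:bardzell}
Let $\HH^{n,t}(A,A)$ be the Hochschild cohomology formed from the maps
$A^{\otimes n}\to A$ of degree $t$. We call $n$ the \textbf{arity}. As $A$ has
zero differential,
\begin{equation}\label{eq:product}
\HH^i(A,A)=\prod_{n+t=i}\HH^{n,t}(A,A).
\end{equation}
Bases of the factors thus combine to a \textbf{Schauder basis}: every class is a
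unique linear combination of its elements with finitely many terms in each arity.
The spaces $\HH^{n,t}(A,A)$ can be computed from any projective resolution of the
graded bimodule $A$, by taking the maps $g$ of degree $t$ into $A$ which satisfy
$g(azb)=(-1)^{t|a|}a\,g(z)\,b$.

Let $E=\Bbbk Q_0$ and let $\cP_n$ be the set of anti-paths of length $n$ in $Q$.
Consider the projective bimodules $\cR_n=A\otimes_E\Bbbk\cP_n\otimes_EA$ with
differential
\[
1\otimes a_1\cdots a_n\otimes1\longmapsto
a_1\otimes a_2\cdots a_n\otimes1+(-1)^n\,1\otimes a_1\cdots a_{n-1}\otimes a_n .
\]
Cutting an anti-path into its arrows makes $\cR$ a subcomplex of the bar
resolution relative to $E$. We include a proof of the following well-known fact
for completeness.

\begin{lem}[\cite{Bar}]
The complex $\cR$ is a resolution of $A$.
\end{lem}

\begin{proof}
Fix the total path length and filter by the length of the right-hand factor. The
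filtration is finite, and the associated graded differential is
$u\otimes a_1\cdots a_n\otimes w\mapsto ua_1\otimes a_2\cdots a_n\otimes w$. It
maps the basis elements which it does not kill bijectively onto those which it
kills and in which $u$ is non-trivial. Only the elements $e\otimes e\otimes w$ of
$\cR_0$ remain, and multiplication sends them to a basis of $A$.
\end{proof}

\noindent By a \textbf{pair} $(p,q)$ we mean an anti-path $p$ together with a
path $q$ of $A$ with the same source and target. Pairs lie in $Q$ unless we
mention $\hQ$. We identify $(p,q)$ with the cochain which sends
$1\otimes p\otimes1$ to $q$ and the other generators to zero. Its bidegree is
$(n,t)=(l(p),|q|-|p|)$. As each $\cP_n$ is finite, $\HH^{\bullet,\bullet}(A,A)$
is the cohomology of the complex $K$ with basis the pairs and with differential
\begin{equation}\label{eq:d}
d(p,q)=\sum_{c\in Q_1}(-1)^{t|c|}(cp,cq)-(-1)^n\sum_{c\in Q_1}(pc,qc).
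\end{equation}
Expressions which are not pairs are read as zero.

\subsection{Splitting by homotopy classes}
A pair $(p,q)$ defines a loop $qp^{-1}$ in the graph $Q$. For a free homotopy
class $\gamma$, let $K_\gamma\subseteq K$ be the span of the pairs whose loop lies
in $\gamma$. All contractible loops are counted as a single class $1$.

A pair $(p,q)$ is \textbf{reduced} if $p$ and $q$ share neither their leftmost
nor their rightmost arrow. This includes the pairs with a trivial entry. An
\textbf{extension} of $(p,q)$ is a pair $(cpc',cqc')$ in which $c$ and $c'$ have
length at most one.

\begin{lem}\label{lem:split}
We have $K=\bigoplus_\gamma K_\gamma$ as complexes, and $K_\gamma$ is spanned by
the extensions of the reduced pairs in $\gamma$. The reduced pairs in the class
$1$ are the $(e_x,e_x)$. In any other class, the words $qp^{-1}$ of the reduced
pairs are rotations of one another.
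\end{lem}

\begin{proof}
Extending a pair does not change the class of its loop, so $d$ preserves
$K_\gamma$. Given any pair, remove the longest common left factor of its entries
and then the longest common right factor of what remains. The result is a reduced
pair, and both factors have length at most one by \eqref{eq:short}. Finally, the
word $qp^{-1}$ of a reduced pair is cyclically reduced. In a graph, a non-empty
cyclically reduced closed word is not contractible, and its free homotopy class
determines it up to rotation.
\end{proof}

\subsection{The three kinds of summands}

\begin{lem}[The quiver]\label{lem:graph}
The summand $K_1$ is the cellular cochain complex of $Q$. Its cohomology is
$\Ho^s(\Sigma_A,\Bbbk)$ in bidegree $(s,0)$, for $s=0,1$.
\end{lem}

\begin{proof}
By \eqref{eq:short}, the extensions of the pairs $(e_x,e_x)$ are these pairs
themselves and the pairs $(a,a)$ with $a\in Q_1$. By \eqref{eq:d}, $d(e_x,e_x)$
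is the sum of the $(a,a)$ with $a$ leaving $x$ minus the sum of those with $a$
entering $x$.
\end{proof}

\noindent Next, let $B$ be a fully marked or unmarked component, let
$v=a_1\cdots a_r$ be its primitive complete path or anti-path, and let
$\gamma=B^m$ with $m\geq1$. Extend the indices periodically and put
$u_i=a_{i+1}\cdots a_{i+mr}$. Define pairs $x_i$ and $y_i$ as follows, where
$(n,t)$ is the bidegree of $x_i$:
\[
\begin{array}{llll}
B\text{ fully marked:}& x_i=(e,u_i),& y_i=(a_i,a_iu_i),& (n,t)=(0,m|v|);\\[2pt]
B\text{ unmarked:}& x_i=(u_i,e),& y_i=(a_iu_i,a_i),& (n,t)=(mr,-m|v|).
\end{array}
\]
In both cases, Proposition~\ref{prp:boundary} gives
\begin{equation}\label{eq:parity}
n+t=\omega(\gamma)\qquad\text{and}\qquad nr+t|v|\equiv\omega(\gamma)\pmod 2 .
\end{equation}
With $\varepsilon_i=(-1)^{ni+t|a_1\cdots a_i|}$, we set
$\cN^0(\gamma)=\sum_{i=1}^r\varepsilon_ix_i$ and $\cN^1(\gamma)=y_1$.

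\begin{lem}[Circles]\label{lem:circle}
If $\omega(\gamma)$ is even or $\chr\Bbbk=2$, then $\cN^0(\gamma)$ and
$\cN^1(\gamma)$ form a basis of the cohomology of $K_\gamma$. Otherwise
$K_\gamma$ is exact.
\end{lem}

\begin{proof}
The reduced pairs in $\gamma$ are $x_1,\dots,x_r$. The only extension of $x_i$ by
an arrow on the left is $y_i$. The only one on the right is $y_{i+1}$, since
$u_ia_{i+1}=a_{i+1}u_{i+1}$. There is no extension on both sides, because
$a_ia_{i+1}$ would have to be both a relation and a non-relation. Hence
$x_1,\dots,x_r,y_1,\dots,y_r$ is a basis of $K_\gamma$. Put
$Y_i=(-1)^{t|a_i|}\varepsilon_iy_i$. Then \eqref{eq:d} and \eqref{eq:parity} give
\begin{equation}\label{eq:circle}
d(\varepsilon_ix_i)=Y_i-Y_{i+1}\quad(1\leq i\leq r),\qquad
Y_{r+1}=(-1)^{\omega(\gamma)}Y_1 .
\end{equation}
The cokernel of this map $\Bbbk^r\to\Bbbk^r$ is
$\Bbbk/(1-(-1)^{\omega(\gamma)})$ and is spanned by $y_1$. The kernel has the
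same dimension, and $d\,\cN^0(\gamma)=(1-(-1)^{\omega(\gamma)})Y_1$.
\end{proof}

\begin{lem}[Squares]\label{lem:square}
Let $\gamma$ be a class with $K_\gamma\neq0$ which is not covered by
Lemma~\ref{lem:graph} or Lemma~\ref{lem:circle}. Then $\gamma$ contains a unique
reduced pair $(p,q)$. In $\hQ$ it has exactly four extensions
\begin{equation}\label{eq:square}
\begin{tikzcd}[row sep=small]
(p,q)\arrow{r}\arrow{d}&(pc',qc')\arrow{d}\\
(cp,cq)\arrow{r}&(cpc',cqc'),
\end{tikzcd}
\end{equation}
where $c$ and $c'$ are arrows. If both are free, then $K_\gamma=\Bbbk\,(p,q)$.
Otherwise $K_\gamma$ is exact.
\end{lem}

\begin{proof}
Let $(p,q)$ be a reduced pair in $\gamma$. As $\gamma\neq1$, its entries are not
both trivial.

Suppose that both are non-trivial. The cyclic word $qp^{-1}$ has one block of
arrows and one block of inverse arrows, so it determines $(p,q)$. The leftmost
arrows of $p$ and $q$ are distinct and enter the same vertex. By
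\eqref{eq:table}, exactly one arrow $c$ of $\hQ$ forms a relation with the former
and a non-relation with the latter. In the same way we find a unique $c'$ on the
right. Then $(cpc',cqc')$ is a pair in $\hQ$ because $p$ and $q$ are non-trivial.

Otherwise, by duality, we may suppose that $p$ is trivial and $q=b_1\cdots b_k$.
Since $q$ is not complete, $b_kb_1$ is a relation. Every other rotation of $q$
contains this relation, so $(p,q)$ is again the only reduced pair in $\gamma$.
Let $c$ and $c'$ be the unique arrows of $\hQ$ for which $cb_1$ and $b_kc'$ are
non-relations. Then $c'\neq b_1$, so $cc'$ is a relation by \eqref{eq:table}.
Thus $(cc',cqc')$ is a pair in $\hQ$.

In both cases the entries of $(pc',qc')$ have different leftmost arrows, so this
pair differs from $(cp,cq)$. This proves \eqref{eq:square}.

By Lemma~\ref{lem:split}, the corners of the square which contain no free arrow
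form a basis of $K_\gamma$. According to whether two, one or none of $c$ and $c'$
are free, $K_\gamma$ has the form
\[
\Bbbk,\qquad\Bbbk\longrightarrow\Bbbk,\qquad\text{or}\qquad
\Bbbk\longrightarrow\Bbbk^2\longrightarrow\Bbbk .
\]
By \eqref{eq:d} and \eqref{eq:short}, each edge of the square has coefficient
$\pm1$ in the differential. All displayed maps are therefore non-zero, and the
last two complexes are exact for dimension reasons.
\end{proof}

\begin{thm}\label{thm:basis}
For every graded gentle algebra $A$, the following cocycles form a basis of
$\bigoplus_{n,t}\HH^{n,t}(A,A)$:
\begin{enumerate}
\item for each connected component of $Q$, the sum of the $(e_x,e_x)$ over its
vertices, in bidegree $(0,0)$, and the pairs $(a,a)$ with $a$ outside a chosen
spanning forest of $Q$, in bidegree $(1,0)$;
\item $\cN^s(u)$, in bidegree $(s,|u|)$, for $s=0,1$ and each complete path $u$
up to rotation such that $|u|$ is even or $\chr\Bbbk=2$;
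\item $\cN^s(u^{-1})$, in bidegree $(l(u)+s,-|u|)$, for $s=0,1$ and each complete
anti-path $u$ up to rotation such that $l(u)-|u|$ is even or $\chr\Bbbk=2$;
\item the reduced pairs $(p,q)$, in bidegree $(l(p),|q|-|p|)$, in which $p$ is a
maximal anti-path, or $p$ is trivial and $q$ is a maximal path of $A$.
\end{enumerate}
\end{thm}

\begin{proof}
We add up the cohomology of the summands $K_\gamma$. Lemma~\ref{lem:graph} gives
(1), and Lemma~\ref{lem:circle} gives (2) and (3). In Lemma~\ref{lem:square}, the
arrows $c$ and $c'$ are the unique prolongations of the anti-path $p$ if $p$ is
non-trivial, and of the path $q$ otherwise. They are both free exactly when $p$,
respectively $q$, is maximal. A maximal path or anti-path is never complete, so
every pair in (4) arises in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:product}, Theorem~\ref{thm:basis} provides a Schauder basis. Its
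items (1)--(3) give the first two items of Theorem~\ref{thm:A}, by
Lemma~\ref{lem:graph}, Proposition~\ref{prp:boundary} and \eqref{eq:parity}.

For a pair as in (4), the corner $(cpc',cqc')$ of its square is a boundary
component with one stop, by Proposition~\ref{prp:boundary}(3). Conversely, let
$(cpc',cqc')$ describe such a component $B$. Its two entries have no common
subpath of length two, so $(p,q)$ is reduced and $p$, $q$ are not both trivial.
Those of $p$ and $q$ which are non-trivial are maximal, because $c$ and $c'$ are
free. Hence $[B]:=(p,q)$ is as in (4), and the two assignments are mutually
inverse. The degree of $[B]$ is $l(p)+|q|-|p|=\omega(B)+1$.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:basis} is the bigraded basis theorem of \cite[Section 2]{Opp}.
Our statements correct three slips in the January 2026 version of that paper.
First, its Theorem A omits the unit. Second, its bigraded theorem has a parity
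condition which depends on $s$. By Lemma~\ref{lem:circle} the condition is the
same for both values of $s$, as in its Theorem A. Third, its Theorem A places
$[B]$ in degree $\omega(B)$. With one normalisation of winding numbers for all
components, the degree is $\omega(B)+1$. This agrees with the bidegrees in
\cite{Opp} and with \cite[Theorem 4.10]{BSW}. For example, for the ungraded
triangle without relations in which an arrow $a$ is parallel to a path $cb$, both
winding numbers vanish, and $[B]$ is the derivation $a\mapsto cb$, of degree $1$.
\end{rem}

\section{The multiplicative structure}

\noindent In this section $\Sigma_A$ satisfies the hypothesis of
Theorem~\ref{thm:B}. We use the standard fact that $\HH^\bullet(A,A)$ is a
Gerstenhaber algebra for the total degree, see \cite{Ger} and
\cite[Section 2.2]{BSSWW}. In particular, $\cup$ is graded commutative, the
bracket is graded antisymmetric for the degree shifted by one, and $[\xi,-]$ is a
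derivation of $\cup$ of degree $|\xi|-1$. Both operations may be computed on
cochains relative to $E$. The cup product adds arities, and the bracket adds them
and subtracts one.

\subsection{Weights and labels}
Counting the arrows in a path grades $A$, and the resolutions of
Section~\ref{sec:bardzell}, by $\bZ^{Q_1}$. Each basis element is therefore
represented by a Hochschild cocycle which is homogeneous for this grading. Its
\textbf{weight} is the class of its loop in
$\Ho_1(\Sigma_A,\bZ)=\Ho_1(Q,\bZ)\subseteq\bZ^{Q_1}$. Both operations add
weights.

Let $\Lambda$ be the free abelian group on the boundary components. We give each
basis element a \textbf{label} $(\beta,s)\in\Lambda\times\{0,1\}$:
\[
1\mapsto(0,0),\qquad f\mapsto(0,1),\qquad\cN^s(B^m)\mapsto(mB,s),\qquad
[B]\mapsto(B,0).
\]
Let $\nu\colon\Lambda\to\bZ$ be the homomorphism for which $\nu(B)$ is the number
of arrows of $Q$ whose unmarked side lies in $B$. By Theorem~\ref{thm:basis}, an
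element with label $(\beta,s)$ has arity $\nu(\beta)+s$, and its weight is the
homology class of $\beta$.

\begin{lem}\label{lem:labels}
Let $\xi,\xi',\xi''$ be basis elements with labels $(\beta,s)$, $(\beta',s')$,
$(\beta'',s'')$. Suppose that $\xi''$ occurs in $\xi\cup\xi'$ or in $[\xi,\xi']$,
and put $\delta=0$ or $\delta=1$ accordingly. Then $\beta''=\beta+\beta'$ and
$s''=s+s'-\delta$.
\end{lem}

\begin{proof}
The kernel of $\Lambda\to\Ho_1(\Sigma_A,\bZ)$ is generated by the sum $\sigma$ of
all boundary components, and $\nu(\sigma)=|Q_1|$. Comparing weights and then
arities, we find an integer $j$ with
\[
\beta+\beta'-\beta''=j\sigma,\qquad j\,|Q_1|=s''-s-s'+\delta .
\]
It suffices to show that $j=0$. This is immediate if $|Q_1|\geq3$, as the last
expression lies between $-2$ and $2$.

Suppose that $|Q_1|\leq2$ and $j\neq0$. Then every boundary component occurs in
one of the three labels, and so has at most one stop. There are at most two
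components, since otherwise $\beta+\beta'-\beta''$ would have coefficients of
both signs. If there are two, then $\Sigma_A$ is an annulus, because its Euler
characteristic is $|Q_0|-|Q_1|\geq-1$. This case is excluded. If there is only
one, then it has marked and unmarked points, and hence exactly one stop. The
number of stops is half the number of free arrows, that is, $2|Q_0|-|Q_1|$. Thus
$|Q_0|=|Q_1|=1$ and $\Sigma_A$ is again an annulus, a contradiction.
\end{proof}

\subsection{Computation of the products}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) The class $f$ is represented by the derivation $D$ which multiplies each path
by the value of a cellular cocycle for $f$ on it. If $g$ is a cochain of weight
$\lambda$, then
\[
[D,g]=D\circ g-\sum g\circ(1\otimes\cdots\otimes D\otimes\cdots\otimes1)
=f(\lambda)\,g .
\]

(4) The same formula shows that $\Ho^1(\Sigma_A,\Bbbk)$ is abelian. For every
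other product or bracket in (4), the label required by Lemma~\ref{lem:labels}
does not belong to any basis element.

(2) Restricting cochains to the subcomplex $\cR$ of the bar resolution gives
\[
(p,q)\cup(p',q')=\pm(-1)^{(|q'|-|p'|)|p|}\,(pp',qq'),
\]
where the first sign depends only on the bidegrees. We use the notation of
Lemma~\ref{lem:circle}. The product of $x_i$ for $B^m$ with $x_j$ for $B^{m'}$ is
zero unless $i=j$, and then it is $\pm x_i$ for $B^{m+m'}$. Hence
$\cN^0(B^m)\cup\cN^0(B^{m'})=\pm\cN^0(B^{m+m'})$. The exponents which occur in
the basis are either all positive integers or all even ones. After changing
signs, the classes $z_m=\cN^0(B^m)$ are therefore the powers of the first of
them.

Similarly, $(a,a)\cup z_m$ is zero unless $a=a_i$ for some $i$. In that case it
equals $\pm Y_i$, with a sign independent of $i$. The $Y_i$ are all cohomologous
by \eqref{eq:circle}, so $f\cup z_m=\pm f(B)\,y_1$, with a sign independent of
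$f$. Let $\theta=\pm(a_1,a_1)$ be such that $\theta(B)=1$. Rescale
$w_m=\cN^1(B^m)$ so that $w_m=-\theta\cup z_m$. Both formulas in (2) follow.

(3) We may treat $z_m$ as even and $w_m$ as odd, since either this is true or
$\chr\Bbbk=2$. We have $[z_m,z_{m'}]=0$ by (4). The Leibniz rule, antisymmetry
and (1) now give
\begin{align*}
[z_m,w_{m'}]&=[\theta,z_m]\cup z_{m'}=m\,z_{m+m'},\\
[w_m,w_{m'}]&=[\theta,w_m]\cup z_{m'}+\theta\cup[z_{m'},w_m]
=(m-m')\,w_{m+m'}.\qedhere
\end{align*}
\end{proof}

\begin{rem}
The surfaces excluded from Theorem~\ref{thm:B} belong to the loop, the Kronecker
quiver, and the oriented two-cycle with exactly one relation. The last of these
is not excluded in \cite{Opp}, but it has to be. If the degrees of its two arrows
add up to $1$, then it has the same graded surface as the ungraded Kronecker
algebra, so the two algebras are derived equivalent \cite{LP}. For
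$\chr\Bbbk\neq2$, the derived invariance of the bracket \cite{Kel} then gives
$\HH^1(A,A)\cong\mathfrak{sl}_2$, and the two classes $[B]$ do not commute.
\end{rem}

\end{document}
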